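\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\algsetup{indent=2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm-main} (rephrased and extended)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On Signed Integer Matrices and a Polynomial-Time Test\\ for Joint Spectral Radius at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}

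\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm that decides whether a finite set of integer matrices has joint spectral radius at most one.
The dimension is part of the input and the entries may have either sign.
Such an algorithm was known for nonnegative entries, and for rational entries the problem is undecidable.
The algorithm also returns a product in compressed form: one of spectral radius greater than one if the answer is no, and one of minimum rank if the answer is yes.
We deduce that finiteness of an irreducible, or completely reducible, monoid of rational matrices is decidable in polynomial time.
For arbitrary finitely generated monoids of rational matrices, finiteness is decidable in time $2^{O(d^2)}$ times a polynomial, where $d$ is the largest dimension of an irreducible constituent.
\end{abstract}

\section{Introduction} \label{sec-intro}

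Let $\M$ be a nonempty finite set of real $n \times n$ matrices.
Its \emph{joint spectral radius}
\[
 \rho(\M) \ := \ \lim_{k \to \infty} \ \max_{M_1, \ldots, M_k \in \M} \norm{M_1 \cdots M_k}^{1/k}
\]
is the largest exponential rate at which products can grow.
For integer matrices, the condition $\rho(\M) \le 1$ separates polynomial from exponential growth.

For \emph{nonnegative} integer matrices this condition is well understood.
Jungers, Protasov and Blondel~\cite{JPB08} test it in polynomial time, and Kiefer and Mascle~\cite{KM21} compute in polynomial time a product of minimum rank whenever it holds.
Both algorithms count paths in an automaton, so they depend on the absence of cancellation.
Our main theorem removes the assumption on the signs.

\begin{theorem} \label{thm-main}
Given $n$ and a finite set $\M \subseteq \Z^{n \times n}$, one can decide in polynomial time whether $\rho(\M) \le 1$.
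Within the same time one can compute a straight-line program for a product of matrices from~$\M$ that has spectral radius greater than~$1$ if $\rho(\M) > 1$, and has minimum rank among all products if $\rho(\M) \le 1$.
\end{theorem}

All algorithms in this article are deterministic, and numbers are written in binary.
The \emph{size} of an object is its number of bits.
Matrices act on row vectors, and $\norm{\cdot}$ is the Euclidean operator norm.

\begin{example}
Consider
\[
A = \begin{pmatrix} 0 & 1 \\ -1 & -1 \end{pmatrix}, \qquad
B = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \qquad
B' = \begin{pmatrix} 1 & 0 \\ 1 & 0 \end{pmatrix}.
\]
The matrix~$A$ has order~$3$, and $B, B'$ are idempotent.
Both $A$ and~$B$ map the set $\{0, \pm(1,0), \pm(0,1), \pm(1,1)\}$ into itself.
So they generate a finite monoid, which contains $BAB = 0$.
This is lost if the signs are dropped: the entrywise absolute value of~$A$ has spectral radius $(1+\sqrt5)/2$.
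On the other hand $\rho(\{A,B'\}) > 1$, because $A^2 B'$ has the eigenvalue~$-2$.
\end{example}

We index the matrices by a finite alphabet~$\Sigma$ and extend a map $M : \Sigma \to \Q^{n \times n}$ multiplicatively to words, with $M(\varepsilon) = I$.
We write $\rho(M)$ for $\rho(M(\Sigma))$.
A \emph{straight-line program} is a list of words, each specified as~$\varepsilon$, as a letter, or as the concatenation of two earlier words.
A word given as the last entry of such a list is called \emph{compressed}.
A \emph{witness} is a word~$w$ for which $M(w)$ has spectral radius greater than~$1$.
Clearly, a witness proves that $\rho(M) > 1$.
Call~$M$ \emph{integral} if the characteristic polynomial of every~$M(w)$ has integer coefficients.
This is the only property of integer matrices that the proof uses.

\begin{mainagain}
Given an integral map $M : \Sigma \to \Q^{n \times n}$, one can decide in polynomial time whether $\rho(M) \le 1$.
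If $\rho(M) > 1$, one can compute in polynomial time a compressed witness.
If $\rho(M) \le 1$, one can compute in polynomial time a compressed word~$w$ and the matrix~$M(w)$, such that $M(w)$ has minimum rank in~$M(\Sigma^*)$.
\end{mainagain}

\subsubsection*{The growth problem}

For rational matrices, Blondel and Tsitsiklis~\cite{BT00} proved that it is undecidable whether $\rho(M) \le 1$.
By clearing denominators, it is undecidable whether $\rho(M) \le k$ for integer matrices and a given integer~$k$.
For integer matrices of arbitrary sign and $k=1$, we know of no earlier polynomial-time algorithm.

Theorem~\ref{thm-main} applies to weighted automata.
A \emph{$\Z$-weighted automaton} consists of $M : \Sigma \to \Z^{n \times n}$, an integer row vector~$\alpha$ and an integer column vector~$\beta$.
It computes the function $f(w) = \alpha M(w) \beta$.
The functions of this kind that grow polynomially were studied by Sch\"utzenberger~\cite{Sch62} and are now called $\Z$-polyregular~\cite{CDL23}.

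\begin{corollary} \label{cor-automata}
Given a $\Z$-weighted automaton computing~$f$, one can decide in polynomial time whether $|f(w)|$ is bounded by a polynomial in~$|w|$.
\end{corollary}

\subsubsection*{The mortality problem}

A word~$w$ with $M(w) = 0$ is called \emph{killing}, and the mortality problem asks whether there is one.
For integer matrices it is undecidable in dimension~$3$ by Paterson~\cite{Pat70}, and in dimension~$2$ by a recent result of Quartz, Shevchenko, De Sterck and Liu~\cite{QSDL26}.
Theorem~\ref{thm-main} gives a class of instances, in all dimensions and with all signs, that can be both recognized and solved in polynomial time.
Kiefer and Mascle~\cite{KM21} solved the nonnegative instances in this class, with words of length~$O(n^5)$.
Chandelkar and Chadha~\cite{CC26} recently obtained quadratic bounds for the instances that come from finite codes.

\subsubsection*{The finiteness problem}

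Mandel and Simon~\cite{MS77} and Jacob~\cite{Jac77} showed that finiteness of~$M(\Sigma^*)$ is decidable for rational matrices.
Its complexity is studied in~\cite{BHKST20,AGLSW26}; to our knowledge the best general upper bound is polynomial space.
Polynomial-time algorithms are known for nonnegative integer matrices~\cite{WS91} and for groups~\cite{BBR93}.

Call~$M$ \emph{irreducible} if the only subspaces of~$\Q^n$ invariant under~$M(\Sigma)$ are $0$ and~$\Q^n$.
Call it \emph{completely reducible} if it is conjugate to a direct sum of irreducible maps.

\begin{theorem} \label{thm-semisimple}
Given $M : \Sigma \to \Q^{n \times n}$, one can decide in polynomial time whether every eigenvalue of every matrix in~$M(\Sigma^*)$ is zero or a root of unity.
If $M$ is completely reducible, this is equivalent to finiteness of~$M(\Sigma^*)$.
\end{theorem}

In contrast, it is PSPACE-hard to decide whether all these eigenvalues lie in~$\{0,1\}$.
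For the transition matrices of a deterministic automaton, that condition says that the automaton is aperiodic~\cite{CH91}.

Every~$M$ is conjugate over~$\Q$ to a block-triangular map with irreducible diagonal blocks, called its \emph{constituents}.
Let $\nu(M)$ be the largest number of distinct row spaces among the products of a single constituent.

\begin{theorem} \label{thm-finite}
Given $M : \Sigma \to \Q^{n \times n}$, one can decide whether $M(\Sigma^*)$ is finite in time polynomial in $\nu(M)$ and the size of~$M$.
The running time is also at most $2^{O(d^2)}$ times a polynomial in the size of~$M$, where $d$ is the largest dimension of a constituent.
\end{theorem}

For example, $\nu(M) \le 2$ if in each constituent every letter is zero or invertible.
This covers groups, commuting matrices, and matrices that are simultaneously triangularizable over~$\mathbb{C}$.

\subsubsection*{The method and its sources}

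In a finite irreducible monoid, let $W$ be a matrix of minimum nonzero rank.
Then every product $W M(x) W$ is either zero or, in suitable coordinates, an isometry.
This alternative is an identity of degree four in the entries of~$M(x)$, so it can be verified on polynomially many words.
Conversely, the identity forces the whole monoid to be bounded.
Our algorithm searches for~$W$ in such a way that any failure produces a witness.

Several ingredients are known.
The computation of spanning sets of words goes back to Sch\"utzenberger~\cite{Sch61}, and the use of traces as coordinates to Burnside; see also~\cite{Sch62}.
Almeida and Steinberg~\cite{AS09} lower the rank in a finite monoid by passing from $u$ to~$uxu$.
Invariant quadratic forms are the classical tool for finite groups and are used algorithmically in~\cite{BBR93}.
Kiefer and Widdershoven~\cite{KW21} recognize $\{0,1\}$-valued weighted automata by a quadratic identity.
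The closest structural results that we know are by Protasov and Voynov~\cite{PV17}, on semigroups in which all matrices have the same spectral radius, and by Morris~\cite{Mor18}, who studies irreducible families through their equilibrium states and also admits nilpotent products.

\subsubsection*{What is left open?}

We fall short of two natural goals.
First, the words in Theorem~\ref{thm-main} have short descriptions but may be exponentially long.
So we extend the algorithm of~\cite{KM21} to signed matrices, but not its polynomial bound on the length.
Second, we do not know whether finiteness is decidable in polynomial time for all~$M$.
The remaining case is a map that is not completely reducible and has a finite constituent with many row spaces.

\subsubsection*{Organization of the article}

Sections \ref{sec-main}, \ref{sec-semisimple} and~\ref{sec-finite} contain the proofs of Theorems \ref{thm-main}, \ref{thm-semisimple} and~\ref{thm-finite}.
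Corollary~\ref{cor-automata} is proved at the end of Section~\ref{sec-main}.

\section{Proof of Theorem~\ref{thm-main}} \label{sec-main}

Let $M : \Sigma \to \Q^{n \times n}$ with $n \ge 1$, and let $\A$ be the $\Q$-algebra spanned by~$M(\Sigma^*)$.
Call~$M$ \emph{simple} if $\A$ has no two-sided ideals other than $0$ and~$\A$.
Section~\ref{sub-simple} treats simple maps, and Section~\ref{sub-general} reduces the general case to them.

A subset $X \subseteq L \subseteq \Sigma^*$ is a \emph{test set of degree~$k$} for~$L$ if every real polynomial of degree at most~$k$ in the matrix entries that vanishes on~$M(X)$ also vanishes on~$M(L)$.
We use the following standard fact.

\begin{lemma} \label{lem-test}
Fix $k \ge 1$.
Given $M$ and a deterministic finite automaton for~$L$, one can compute in polynomial time a test set of degree~$k$ for~$L$.
\end{lemma}
\begin{proof}
Let $T(w)$ be the $k$th Kronecker power of the block-diagonal matrix $M(w) \oplus (1)$.
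Then $T$ is multiplicative, and every polynomial of degree at most~$k$ in~$M(w)$ is a linear function of~$T(w)$.

For each state~$q$ keep a set~$X_q$ of words that lead from the initial state to~$q$.
Start with $\{\varepsilon\}$ at the initial state and $\emptyset$ elsewhere.
As long as there are $x \in X_q$ and a transition $q \xrightarrow{a} q'$ such that $T(xa)$ is outside the span of~$T(X_{q'})$, add $xa$ to~$X_{q'}$.
Each set receives at most $(n+1)^{2k}$ words.
So the number of steps and the lengths of the words are polynomial.
At the end, by induction on~$|w|$, if $w$ leads to~$q$ then $T(w)$ is in the span of~$T(X_q)$.
Return the union of the sets~$X_q$ over the accepting states.
\end{proof}

\subsection{Simple} \label{sub-simple}

In this subsection $M$ is simple and integral.
Compute a test set~$X$ of degree~$4$ for~$\Sigma^*$ with $\varepsilon \in X$.
As $M(X)$ spans~$\A$, we can select $b_1 = \varepsilon, b_2, \ldots, b_m \in X$ whose matrices form a basis of~$\A$.
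Define
\[
 \tau : \A \to \Q^m, \qquad \tau(Z) := \big(\tr (Z M(b_1)), \ldots, \tr (Z M(b_m))\big).
\]
The kernel of~$\tau$ is a two-sided ideal that does not contain~$I$.
Hence $\tau$ is a linear bijection, and we can compute its inverse.

Call a word~$w$ \emph{small} if all entries of~$\tau(M(w))$ have absolute value at most~$n$.
These entries are integers.
So the small words have only finitely many matrices, and the sizes of these matrices are bounded by one polynomial in the size of~$M$.
If $w$ is not small, then $|\tr M(w b_j)| > n$ for some~$j$, and $w b_j$ is a witness.

\begin{proposition} \label{prop-simple}
There is a polynomial-time algorithm that, given a simple integral map~$M$, does one of the following:
\begin{itemize}
\item it returns a compressed witness;
\item it reports correctly that all words are small, so that $M(\Sigma^*)$ is finite, and returns a compressed word of minimum rank.
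\end{itemize}
\end{proposition}

The algorithm stores compressed words together with their matrices.
\emph{It checks that each word it stores is small, and stops with a witness otherwise.}
Every new word is a concatenation of at most three stored words, so all matrices that occur have polynomial size.
We begin by storing the words of~$X$.

\begin{lemma} \label{lem-descent}
One can compute in polynomial time a witness, or a small word~$u$ with $M(u) \ne 0$ such that $\rk M(uxu) \in \{0, \rk M(u)\}$ for all $x \in X$.
\end{lemma}
\begin{proof}
Run the following loop.
\begin{algorithmic}[1]
\STATE{$u := \varepsilon$}
\WHILE{some $x \in X$ satisfies $0 < \rk M(uxu) < \rk M(u)$}
\STATE{$u := uxu$}
\ENDWHILE
\RETURN $u$
\end{algorithmic}
The rank decreases, so there are fewer than~$n$ iterations.
Each adds two lines to the straight-line program.
\end{proof}

Fix this word~$u$ and let $r := \rk M(u)$.
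Compute a factorization $M(u) = FG$ with $F \in \Q^{n \times r}$ and $G \in \Q^{r \times n}$.
Then $F$ has a left inverse and $G$ has a right inverse.
For $x \in \Sigma^*$ put $N(x) := G M(x) F$.
We have
\begin{equation} \label{eq-sandwich}
 M(uxu) = F N(x) G \qquad \text{and} \qquad N(x) N(x') = N(x u x').
\end{equation}
In particular $\rk N(x) = \rk M(uxu)$.
Let $Y := \{x \in X : N(x) \ne 0\}$.

\begin{lemma} \label{lem-corner}
The set~$Y$ is nonempty, and $|\det N(y)| \ge 1$ for all $y \in Y$.
Moreover, $\R^r$ is a direct sum of subspaces that are invariant and irreducible under~$N(Y)$.
\end{lemma}
\begin{proof}
For $y \in Y$ the matrix~$N(y)$ is invertible by Lemma~\ref{lem-descent}.
The matrices $N(y) = G (M(y) F)$ and $M(yu) = (M(y) F) G$ have the same characteristic polynomial up to a power of the variable.
So $\det N(y)$ is a nonzero integer.

The span of~$N(Y)$ is $G \A F$.
A finite-dimensional simple algebra is a matrix ring over a division ring, so there is $C \in \A$ with $M(u) C M(u) = M(u)$.
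Cancelling $F$ and~$G$ gives $G C F = I$.
Hence $Y \ne \emptyset$.

The matrix $E := F G C \in \A$ is idempotent.
Define $\psi(Z) := G C Z F$ for $Z \in E \A E$.
Then $\psi(Z) \psi(Z') = G C Z E Z' F = \psi(Z Z')$ and $\psi(E) = I$.
The map~$\psi$ is injective since $F \psi(Z) G C = E Z E = Z$.
Its image is $G \A F$, since $G Z F = \psi(M(u) Z E)$ for all $Z \in \A$.
Thus $G \A F$ is an algebra with identity~$I$ that is isomorphic to the simple algebra~$E \A E$.
A simple $\Q$-algebra stays semisimple when the scalars are extended to~$\R$, which gives the last assertion.
\end{proof}

Consider the linear map
\[
 \Phi(Q) \ := \ \frac{1}{|Y|} \sum_{y \in Y} N(y)\, Q\, N(y)^\top
\]
on real symmetric $r \times r$ matrices, and let $\lambda$ be its spectral radius.
It preserves the cone of positive semidefinite matrices.
We use the Perron--Frobenius theorem for cones~\cite[Chapter~1]{BP94}: if a linear map preserves a closed pointed convex cone with nonempty interior, then its spectral radius is an eigenvalue with an eigenvector in the cone.
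In particular $\lambda$ is an eigenvalue of~$\Phi$.
The next two lemmas deal with the case $\lambda \le 1$.

\begin{lemma} \label{lem-form}
If $\lambda \le 1$, then there is a positive definite matrix~$Q$ with $N(y) Q N(y)^\top = Q$ for all $y \in Y$.
\end{lemma}
\begin{proof}
A real change of basis affects neither the hypothesis nor the conclusion.
By Lemma~\ref{lem-corner} we may therefore assume that the~$N(y)$ are block-diagonal with irreducible blocks.

For each block, the Perron--Frobenius theorem gives a nonzero positive semidefinite matrix~$Q_i$, supported on that block, with $\Phi(Q_i) = \lambda_i Q_i$ and $0 \le \lambda_i \le 1$.
If $v Q_i v^\top = 0$, then the nonnegative numbers $(v N(y)) Q_i (v N(y))^\top$ have average zero, so all of them vanish.
Hence the null space of~$Q_i$ within its block is a proper invariant subspace, and so it is zero.
It follows that $Q := \sum_i Q_i$ is positive definite and that $Q - \Phi(Q)$ is positive semidefinite.

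Change the basis again so that $Q = I$.
Then the average of $\tr (N(y) N(y)^\top)$ over~$Y$ is at most~$r$.
The inequality of the arithmetic and geometric means gives, for every $y \in Y$,
\[
 \tr (N(y) N(y)^\top) \ \ge \ r\, |\det N(y)|^{2/r} \ \ge \ r .
\]
So equality holds throughout.
Thus all eigenvalues of $N(y) N(y)^\top$ equal~$1$, i.e., $N(y) N(y)^\top = I$.
\end{proof}

The next step passes from the test set to all words.

\begin{lemma} \label{lem-all-words}
Suppose $\lambda \le 1$.
Then all words are small.
If $Y = X$ then $u$ has minimum rank.
Otherwise $uxu$ is a killing word for every $x \in X \setminus Y$.
\end{lemma}
\begin{proof}
Take~$Q$ from Lemma~\ref{lem-form} and put $P(x) := N(x) Q N(x)^\top$.
For $x \in X$ we have $P(x) \in \{0, Q\}$.
This condition is equivalent to
\[
 P(x) \otimes \big(P(x) - Q\big) \ = \ 0 .
\]
The entries on the left are polynomials of degree at most~$4$ in the entries of~$M(x)$.
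So $P(x) \in \{0,Q\}$ holds for \emph{all} $x \in \Sigma^*$.
As $Q$ is positive definite, $N(\Sigma^*)$ is bounded.

Since $\A$ is simple and $M(u) \ne 0$, we can write $I = \sum_k c_k M(p_k u q_k)$ with finitely many $c_k \in \Q$ and $p_k, q_k \in \Sigma^*$.
Multiplying $M(x)$ by this expression on both sides yields
\[
 M(x) \ = \ \sum_{k,\ell} c_k c_\ell \, M(p_k)\, F\, N(q_k x p_\ell)\, G\, M(q_\ell) .
\]
Hence $M(\Sigma^*)$ is bounded.
So there is no witness, and all words are small.

If $Y = X$, then $P(x) - Q$ vanishes on~$X$ and therefore on~$\Sigma^*$.
In that case $\rk M(x) \ge \rk N(x) = r$ for all words~$x$.
The last assertion follows from~\eqref{eq-sandwich}.
\end{proof}

It remains to find a witness when $\lambda > 1$.
Here a long random product of the~$N(y)$ has large norm on average, but our lower bound on $\lambda - 1$ is exponentially small.
We therefore square a probability distribution repeatedly, keeping its support small.

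\begin{lemma} \label{lem-witness}
There is a polynomial-time procedure that returns a witness or stops without output.
If $\lambda > 1$, it returns a witness.
\end{lemma}
\begin{proof}
Put $K(x) := N(x) \otimes N(x)$, so that $K(xux') = K(x) K(x')$.
Compute an integer $H \ge 1$ of polynomial size with $\norm{K(x)} \le H$ for all small words~$x$.

The rational matrix $S := |Y|^{-1} \sum_{y \in Y} K(y)$ has polynomial size, and $\lambda$ is one of its eigenvalues.
Clear denominators in the polynomial $\det((1+z) I - S)$, and choose the least $s$ such that $2^s$ exceeds the absolute values of all its coefficients.
By Cauchy's bound, its nonzero roots have absolute value at least~$2^{-s}$.
Let $\ell := s + \lceil \log_2 (H+1) \rceil$.
If $\lambda > 1$ then
\begin{equation} \label{eq-large}
 \norm{S^{2^\ell}} \ \ge \ (1 + 2^{-s})^{2^\ell} \ \ge \ 1 + 2^{\ell - s} \ \ge \ H + 2 .
\end{equation}
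Let $\eta := (2H+2)^{-\ell}$, and choose the least~$t$ with $2 (r^4+1) H \, 2^{-t} \le \eta$.
Both $\ell$ and~$t$ are polynomially bounded.

We \emph{thin out} a rational probability distribution on a finite set of small words in two steps.
First we replace it by a distribution on at most $r^4 + 1$ of these words under which $K$ has the same mean.
This amounts to finding a basic feasible solution of a linear program with $r^4+1$ equations, which takes polynomial time.
Then we round all its weights but one down to multiples of~$2^{-t}$, and increase the remaining weight so that the sum is~$1$.
Rounding moves the mean of~$K$ by at most $2 (r^4+1) H\, 2^{-t} \le \eta$.
The procedure is as follows.
\begin{algorithmic}[1]
\STATE{$\pi_0 := $ the uniform distribution on~$Y$, thinned out}
\FOR{$j = 0, \ldots, \ell-1$}
\STATE{$\pi := $ the distribution of $x u x'$ for independent $x, x'$ drawn from~$\pi_j$}
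\IF{some word in the support of~$\pi$ is not small}
\RETURN the resulting witness
\ENDIF
\STATE{$\pi_{j+1} := \pi$, thinned out}
\ENDFOR
\end{algorithmic}
The distributions are computed explicitly.
Each iteration creates at most $(r^4+1)^2$ words, whose weights are multiples of~$2^{-2t}$.
So the procedure runs in polynomial time.

Suppose it returns no witness.
Let $S_j$ be the mean of~$K$ under~$\pi_j$, so that $\norm{S_j} \le H$.
We claim that $\delta_j := \norm{S_j - S^{2^j}}$ satisfies $\delta_j \le (2H+2)^j \eta \le 1$ for $0 \le j \le \ell$.
This holds for $j = 0$.
The mean of~$K$ under the distribution in line~3 is~$S_j^2$.
Hence, by induction,
\[
 \delta_{j+1} \ \le \ \eta + \delta_j \big(\norm{S_j} + \norm{S^{2^j}}\big) \ \le \ \eta + (2H+1) \delta_j \ \le \ (2H+2)^{j+1} \eta .
\]
The claim gives $\norm{S^{2^\ell}} \le H + 1$.
By~\eqref{eq-large} we conclude that $\lambda \le 1$.
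\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-simple}]
Run the procedures of Lemmas \ref{lem-descent} and~\ref{lem-witness}.
If no witness appears, then $\lambda \le 1$ and Lemma~\ref{lem-all-words} applies.
\end{proof}

\subsection{Not Necessarily Simple} \label{sub-general}

Now let $M : \Sigma \to \Q^{n \times n}$ be arbitrary.
We use a theorem of Friedl and R\'onyai~\cite{FR85}: for a finite-dimensional associative $\Q$-algebra given by structure constants, one can compute in deterministic polynomial time a basis of its Jacobson radical and, if the algebra is semisimple, bases of its minimal two-sided ideals.

Lemma~\ref{lem-test} provides a basis of~$\A$.
So we can compute its radical~$\J$ and the decomposition
\[
 \A / \J \ = \ \A_1 \oplus \cdots \oplus \A_h
\]
into simple algebras.
Let $M_i(w)$ be the matrix of right multiplication on~$\A_i$ by the image of~$M(w)$.
The span of~$M_i(\Sigma^*)$ is isomorphic to~$\A_i$, so $M_i$ is simple.

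\begin{lemma} \label{lem-spectrum}
There are rational numbers $c_1, \ldots, c_h > 0$ with the following property.
For all $w \in \Sigma^*$ and $\mu \in \mathbb{C}$, the algebraic multiplicity of~$\mu$ in~$M(w)$ is $\sum_i c_i k_i$, where $k_i$ is its algebraic multiplicity in~$M_i(w)$.
\end{lemma}
\begin{proof}
As a right module, $\A_i$ is a direct sum of $m_i \ge 1$ copies of a simple module~$V_i$.
The composition factors of the $\A$-module~$\Q^n$ are among $V_1, \ldots, V_h$.
Say that $V_i$ occurs $n_i$ times.
If $n_i = 0$, then the preimage of~$\A_i$ in~$\A$ annihilates all composition factors.
It is then a nilpotent ideal and lies in~$\J$, which is absurd.
So we can take $c_i := n_i / m_i$.
\end{proof}

The~$V_i$ in this proof are the constituents of~$M$.
A monic rational polynomial has integer coefficients exactly when its roots are algebraic integers.
So the lemma shows that $M$ is integral if and only if all~$M_i$ are.

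\begin{lemma} \label{lem-size}
Suppose that $M$ is integral and that all words are small for every~$M_i$.
Then there are positive integers $C, q$ of polynomial size such that, for all words~$w$, we have $q M(w) \in \Z^{n \times n}$ and $\norm{M(w)} \le C (|w|+1)^n$.
\end{lemma}
\begin{proof}
Consider the chain of invariant subspaces $\Q^n \supseteq \Q^n \J \supseteq \cdots \supseteq \Q^n \J^n = 0$.
The space $\Q^n \J^k$ is spanned by products of a unit vector with $k$ basis elements of~$\J$.
So there is a basis of polynomial size adapted to the chain, and it suffices to prove the lemma in that basis.

Write $M(w) = \Delta(w) + \Gamma(w)$, where $\Delta(w)$ is block-diagonal and $\Gamma(w)$ is strictly block-triangular.
The map~$\Delta$ is multiplicative.
Elements of~$\J$ have zero diagonal blocks.
Hence $\Delta(w)$ is a linear function of $M_1(w), \ldots, M_h(w)$, and thus of their trace coordinates from Section~\ref{sub-simple}.
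The coefficients of this function can be computed in polynomial time, and the trace coordinates are integers of absolute value at most~$n^2$.
So there are integers $C_0, q_0 \ge 1$ of polynomial size that are, respectively, a bound on the norm and a common denominator for all $\Delta(w)$ with $w \in \Sigma^*$ and all $\Gamma(a)$ with $a \in \Sigma$.

Expand $M(w)$ as the product of the factors $\Delta(a) + \Gamma(a)$ over the letters of~$w$.
A term with $n$ or more factors~$\Gamma(a)$ vanishes.
At most $(|w|+1)^n$ terms remain.
After adjacent factors~$\Delta(a)$ are combined, each is a product of at most~$2n$ of the matrices above.
So $C := C_0^{2n}$ and $q := q_0^{2n}$ suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $M$ be integral, and apply Proposition~\ref{prop-simple} to each~$M_i$.
By Lemma~\ref{lem-spectrum}, a witness for some~$M_i$ is a witness for~$M$, and then $\rho(M) > 1$.
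If no witness is returned, then $\rho(M) \le 1$ by Lemma~\ref{lem-size}.
In that case we have, for each~$i$, a compressed word~$w_i$ such that $r_i := \rk M_i(w_i)$ is the minimum rank in~$M_i(\Sigma^*)$.

For a square matrix~$Z$, let $\sigma(Z)$ be the number of its nonzero eigenvalues, counted with multiplicity.
Then $\sigma(Z) \le \rk Z$, and $\sigma(Z) = \rk Z^k$ whenever $k$ is at least the dimension of~$Z$.
In particular $\sigma(M_i(v)) \ge r_i$ for every word~$v$.
By Lemma~\ref{lem-spectrum},
\[
 \rk M(v) \ \ge \ \sigma(M(v)) \ = \ \sum_i c_i\, \sigma(M_i(v)) \ \ge \ \sum_i c_i r_i .
\]
For $v := w_1 \cdots w_h$ we have $\sigma(M_i(v)) \le \rk M_i(v) \le r_i$ for all~$i$.
Hence $\rk M(v^n) = \sigma(M(v)) \le \sum_i c_i r_i$, and $w := v^n$ has minimum rank.

Every word in the straight-line program for~$w$ has at most exponential length.
By Lemma~\ref{lem-size} its matrix has polynomial size.
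So $M(w)$ can be computed line by line in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-automata}]
Minimize the automaton over~$\Q$, which takes polynomial time by the method of~\cite{Sch61}.
We may assume $f \ne 0$.
The resulting map~$M'$ arises from~$M$ by restricting to an invariant subspace and passing to a quotient, so it is integral.
By minimality, each entry of~$M'(w)$ is a fixed linear combination of finitely many values $f(pwq)$, with $p,q$ independent of~$w$.
Hence $f$ is polynomially bounded if and only if $\norm{M'(w)}$ is.
By Lemma~\ref{lem-size} and the preceding proof, this holds if and only if $\rho(M') \le 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm-semisimple}} \label{sec-semisimple}

We need to test integrality.
This can be done by the usual saturation of a lattice.

\begin{lemma} \label{lem-integral}
Given a simple map~$M$, one can decide in polynomial time whether it is integral.
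\end{lemma}
\begin{proof}
Define $b_1 = \varepsilon, \ldots, b_m$ and~$\tau$ as in Section~\ref{sub-simple}; this did not use integrality.
If $M$ is integral, then $\tau$ maps the $\Z$-span of~$M(\Sigma^*)$ into~$\Z^m$.
So we may answer no as soon as we find an element of that span for which this fails.

Let $\Lambda$ be the lattice generated by the vectors $\tau(M(b_j))$.
Unless we have answered no, it is a sublattice of~$\Z^m$ whose index is finite and has polynomial size.
For $a \in \Sigma$ compute the matrix~$R_a$ with $\tau(Z M(a)) = \tau(Z) R_a$ for all $Z \in \A$.
Keep a basis of~$\Lambda$ in Hermite normal form.
While $v R_a \notin \Lambda$ for some basis vector~$v$ and letter~$a$, answer no if $v R_a \notin \Z^m$, and otherwise add $v R_a$ to the generators of~$\Lambda$.
Each addition divides the index by at least~$2$, and the entries of the basis are bounded by the index.
So the loop takes polynomial time.

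If it ends without the answer no, then $\Lambda$ contains $\tau(I)$ and is invariant under all~$R_a$.
Hence the $\Z$-span of~$M(\Sigma^*)$ is a ring that is finitely generated as a $\Z$-module.
Each of its elements is then a root of a monic integer polynomial, so $M$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-semisimple}]
Compute $M_1, \ldots, M_h$ as in Section~\ref{sub-general}.
By Lemma~\ref{lem-spectrum}, the eigenvalue condition holds for~$M$ if and only if it holds for every~$M_i$.
It fails if some~$M_i$ is not integral, which we test by Lemma~\ref{lem-integral}.
Otherwise apply Proposition~\ref{prop-simple} to each~$M_i$.
If a witness is returned, the condition fails.
If not, all monoids $M_i(\Sigma^*)$ are finite, and the condition holds.

Finiteness of~$M(\Sigma^*)$ always implies the condition.
If $M$ is completely reducible then $\J = 0$, so $M(\Sigma^*)$ embeds in the product of the monoids~$M_i(\Sigma^*)$.
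This gives the converse.
\end{proof}

\section{Proof of Theorem~\ref{thm-finite}} \label{sec-finite}

First run the algorithm of Theorem~\ref{thm-semisimple}.
If it answers no, then $M(\Sigma^*)$ is infinite.
So we may assume that $M$ is integral, that $\rho(M) \le 1$, and that all $M_i(\Sigma^*)$ are finite.

The row space of~$M_i(w)$ is the left ideal $\A_i z$, where $z$ is the image of~$M(w)$ in~$\A_i$.
This left ideal determines the subspace $V_i z$ and is determined by it.
So $M_i(\Sigma^*)$ has at most $\nu(M)$ row spaces.
They have bases of polynomial size, and we list them by a breadth-first search.

For $i, j \in \{1, \ldots, h\}$, a row space~$R$ from $M_i(\Sigma^*)$ and a row space~$R'$ from $M_j(\Sigma^*)$, call
\[
 U \ := \ \{x \in \Sigma^* : R\, M_i(x) = R \text{ and } R'\, M_j(x) = R'\}
\]
a \emph{stabilizer}.
It is a submonoid of~$\Sigma^*$, recognized by a deterministic automaton with at most $\nu(M)^2$ states.
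There are at most $h^2 \nu(M)^2$ stabilizers.

For each stabilizer~$U$ compute a test set~$X_U$ of degree~$2$ by Lemma~\ref{lem-test}.
Apply Theorem~\ref{thm-main} with $X_U$ as the alphabet.
This gives a word $u \in X_U^* \subseteq U$ of minimum rank among the words in~$X_U^*$, together with~$M(u)$.
If $M(u) = 0$, say that $U$ \emph{passes}.
Otherwise write $M(u) = FG$ and $N(x) = G M(x) F$ as in Section~\ref{sub-simple}.
By the choice of~$u$, the matrices in $N(X_U)$ are invertible.
Say that $U$ \emph{passes} if they generate a finite group.
Finiteness of a finitely generated group of rational matrices is decidable in deterministic polynomial time~\cite{BBR93}, so we can test this.

\begin{lemma} \label{lem-pass}
If $M(\Sigma^*)$ is finite, then every stabilizer passes.
If $U$ passes, then $\{M(uxu) : x \in U\}$ is bounded.
\end{lemma}
\begin{proof}
We may assume $M(u) \ne 0$.
If $M(\Sigma^*)$ is finite, then by~\eqref{eq-sandwich} the invertible matrices $N(X_U)$ generate a finite semigroup, which is a group.
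If $U$ passes, then averaging over the group gives a positive definite~$Q$ with $N(x) Q N(x)^\top = Q$ for all $x \in X_U$.
This identity has degree~$2$, so it holds for all $x \in U$.
\end{proof}

\begin{lemma} \label{lem-fail}
If $M(\Sigma^*)$ is infinite, then some stabilizer does not pass.
\end{lemma}
\begin{proof}
By the theorem of McNaughton and Zalcstein~\cite{MZ75}, a finitely generated semigroup of matrices over a field is finite if each element has finitely many powers.
So some $M(w)$ has infinitely many powers.
Its eigenvalues are zero or roots of unity.
After replacing $w$ by a suitable power, the Jordan decomposition of~$M(w)$ is
\[
 M(w) = E + D, \qquad E^2 = E, \qquad ED = DE = D \ne 0,
\]
with $D$ nilpotent.
Both $E$ and~$D$ are polynomials in~$M(w)$, so they lie in~$\A$.
For $k \ge 1$,
\begin{equation} \label{eq-binomial}
 M(w^k) \ = \ E + \binom{k}{1} D + \binom{k}{2} D^2 + \cdots + \binom{k}{n} D^n .
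\end{equation}
The left side takes finitely many values modulo~$\J$, so $D \in \J$.

Choose $t \ge 1$ with $D \in \J^t \setminus \J^{t+1}$.
Let $\overline{D}$ be the class of~$D$ in $\J^t / \J^{t+1}$, which is a bimodule over $\A/\J$.
Writing $1_i$ for the identity of~$\A_i$, we can choose $i,j$ with $1_i \overline{D}\, 1_j \ne 0$.
Let $e_i$ and~$e_j$ be the images of~$E$ in $\A_i$ and~$\A_j$; they are also the images of~$M(w)$.
Let $U$ be the stabilizer of $R := \A_i e_i$ and $R' := \A_j e_j$.
Then $w \in U$.

Let $u \in U$ be the word computed for~$U$, and let $z$ be the image of~$M(u)$ in~$\A/\J$.
Since $R z = R$, there is $a \in \A_i$ with $a z = e_i$.
Right multiplication by~$z$ is an invertible linear map on~$R'$, and its inverse is a polynomial in it.
So there is $b \in \A_j$ with $e_j z b = e_j$.
Using $D = EDE$ we obtain
\[
 a\, (z \overline{D} z)\, b \ = \ e_i \overline{D}\, e_j z b \ = \ e_i \overline{D}\, e_j \ = \ 1_i \overline{D}\, 1_j \ \ne \ 0 .
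\]
Hence $M(u) D M(u) \ne 0$.
The binomial coefficients in~\eqref{eq-binomial} and the constant~$1$ are linearly independent polynomials in~$k$.
So $M(u w^k u)$ is a nonconstant polynomial in~$k$, and it is unbounded.
By Lemma~\ref{lem-pass}, $U$ does not pass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
By Lemmas \ref{lem-pass} and~\ref{lem-fail}, the monoid $M(\Sigma^*)$ is finite if and only if all stabilizers pass.
Checking this takes time polynomial in $\nu(M)$ and the size of~$M$.
This stage is reached only if all constituents generate finite monoids.
A finite irreducible semigroup of rational $d \times d$ matrices has at most $3^{d^2}$ elements, by Kiefer and Ryzhikov~\cite{KR26}.
So in that case $\nu(M) \le 3^{d^2}$, which gives the second bound.
\end{proof}

\end{document}
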